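\documentclass[10pt]{article}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{indentfirst}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{df*}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{example}{Example}

\newcommand{\F}{\mathbf{F}}
\newcommand{\x}{\times}
\newcommand{\HFKhat}{\smash{\widehat{\mathrm{HFK}}}}
\DeclareMathOperator{\SFH}{SFH}
\DeclareMathOperator{\Int}{int}

\title{The top term of knot Floer homology\\ is not monotone under degree one maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fibered knot can $1$-dominate only fibered knots. We show that nearly fibered knots, by contrast, $1$-dominate all knots of tunnel number one. Hence a degree one map of knot exteriors can raise the dimension of the top term of knot Floer homology from two to an arbitrarily large number. More generally, a knot of Morse-Novikov number $2h$ is $1$-dominated by a knot whose top term has dimension $2^h$.
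\end{abstract}

\section{Introduction}

Several of the properties that Floer homology detects are inherited under degree one maps. Being split is one of them, and Wang \cite{Wang} showed that it is detected by the module structure on link Floer homology. Having genus at most $g$ and being fibered are two others \cite{OSgenus,Ghiggini,Ni}. It is natural to ask whether these facts are the first cases of inequalities between dimensions. Karakurt-Lidman \cite{KL} and Juh\'asz-Marengon \cite{JM} raised questions of this kind for the total dimension of Heegaard Floer homology and knot Floer homology. Here we answer the question for the term that detects fiberedness.

For a knot $K$ in $S^3$ with exterior $E(K)$ and genus $g(K)$, set \[
	r(K) = \dim_{\F_2} \HFKhat(K,g(K)).
\]The knot is fibered exactly when $r(K) = 1$ \cite{Ghiggini,Ni}. Following Baldwin-Sivek \cite{BS}, it is called \textit{nearly fibered} when $r(K) = 2$. We say that $K$ \textit{$1$-dominates} $K'$ if there is a proper map $E(K) \to E(K')$ of degree one. Such a map is onto on fundamental groups, and therefore on commutator subgroups. By Stallings' fibration theorem, $r(K) = 1$ then forces $r(K') = 1$. The next value of $r(K)$ gives no bound on $r(K')$ at all.

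\begin{thm}\label{thm:nearlyFibered}
	Every knot in $S^3$ of tunnel number one is $1$-dominated by a nearly fibered knot in $S^3$. In particular, for each $n \ge 1$ there are knots $K$ and $K'$ such that $K$ $1$-dominates $K'$ while $r(K) = 2$ and $r(K') = n$.
\end{thm}

\begin{rem}
	The Alexander polynomial suggests the opposite conclusion. If $K$ $1$-dominates $K'$, then $\Delta_{K'}$ divides $\Delta_K$. So $r(K) \ge r(K')$ whenever $\Delta_K$ has breadth $2g(K)$ and $K'$ is alternating, since $r(K')$ is then the absolute value of the leading coefficient of $\Delta_{K'}$ \cite{OSalt}. In our examples the top term of $\HFKhat(K)$ has Euler characteristic zero.
\end{rem}

Theorem~\ref{thm:nearlyFibered} is a special case of a result about all knots. The \textit{Morse-Novikov number} $\mathrm{MN}(K')$ \cite{PRW} is the least number of critical points of a circle-valued Morse function on $S^3 \setminus K'$ that agrees with the angular coordinate near $K'$. It is even, and it vanishes exactly when $K'$ is fibered.

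\begin{thm}\label{thm:mainTheorem}
	Let $K'$ be a knot in $S^3$, and let $h \ge 1$ be an integer with $2h \ge \mathrm{MN}(K')$. Then there is a knot $K$ in $S^3$ with $r(K) = 2^h$, together with a degree one map $E(K) \to E(K')$ whose restriction to the boundary is a homeomorphism preserving the meridian and the longitude.
\end{thm}

The knot $K$ is a satellite with pattern $K'$. The idea is to thread an unknot through all the critical points of the Morse function, so that it turns around at each of them and is monotone elsewhere. We then replace a neighborhood of this unknot by a trefoil exterior. Each pair of critical points becomes a solid torus with four longitudinal sutures, and everything else becomes a product. The remaining complexity of $K'$ is stored in the way that the two sides of a Seifert surface are glued together, which $r(K)$ does not see.

\begin{rem}
	These results fall short of the questions in \cite{KL,JM}, which concern total dimension. We prove nothing about total dimension. Our maps collapse a knot exterior to a solid torus, and for such maps between closed manifolds the total dimension is known not to increase \cite{HRW}. Our maps also lower the genus. We do not know whether $r(K) \ge r(K')$ when $K$ $1$-dominates $K'$ and $g(K) = g(K')$.
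\end{rem}

See \cite{BBRW} for other properties of $1$-domination. Adding an unknotted component to a link in order to obtain a fibration is an idea of Stallings \cite{Stallings}, although his fibration is nonconstant on the new meridian and so does not extend over a satellite. Our braiding lemma adapts Alexander's argument \cite{Alexander}. The solid torus with four longitudinal sutures is one of the three models for the guts of a nearly fibered knot found by Li-Ye \cite{LY}.

\section{Preliminaries}\label{sec:prelim}

We follow \cite{Juh06,Juh08} for balanced sutured manifolds, their Heegaard diagrams, and sutured Floer homology. Coefficients are in $\F_2$. Seifert surfaces are connected, and $S^3(S)$ denotes the sutured manifold obtained by cutting a knot exterior along a Seifert surface $S$.

\begin{thm}[{\cite[Theorem 1.5]{Juh08}}]\label{thm:topTerm}
	If $S$ is a Seifert surface for a knot $K$ in $S^3$, then $\SFH(S^3(S)) \cong \HFKhat(K,g(S))$.
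\end{thm}

Knot Floer homology vanishes in Alexander gradings above $g(K)$. So if the group in Theorem~\ref{thm:topTerm} is nonzero, then $S$ has minimal genus and the group has dimension $r(K)$.

\begin{df*}
	A \textit{circular splitting of $K'$ with $h$ handles} is a pair of disjoint Seifert surfaces $F',F$ that cut $E(K')$ into two pieces, each obtained from a collar of $F'$ by attaching $h$ one-handles on the side facing $F$.
\end{df*}

\begin{thm}[{\cite{Goda,Pajitnov}}]\label{thm:handleNumber}
	The least number of handles in a circular splitting of $K'$ is $\mathrm{MN}(K')/2$. This number is at most the tunnel number of $K'$.
\end{thm}

Stabilizing $F$ adds one handle to each piece. Hence $K'$ has a circular splitting with $h$ handles whenever $2h \ge \mathrm{MN}(K')$.

\begin{df*}
	Let $\eta$ be an unknot disjoint from $K'$, and let $J$ be a trefoil. Remove a tubular neighborhood $N(\eta)$ from $S^3$. Glue in $E(J)$, matching the longitude and meridian of $J$ with the meridian and longitude of $\eta$, respectively. The result is again $S^3$, and we write $K'(\eta)$ for the image of $K'$ in it.
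\end{df*}

\begin{rem}\label{rem:pinch}
	There is a degree one map $E(J) \to N(\eta)$ extending the gluing homeomorphism. It sends a Seifert surface of $J$ to a meridian disc and the rest of $E(J)$ to the complementary ball. Extending by the identity gives a degree one map $E(K'(\eta)) \to E(K')$. This map is the identity on the boundary and preserves the meridian, so it also preserves the longitude.
\end{rem}

\begin{example}
	Let $V$ be a solid torus with four longitudinal sutures, and call the sutured annuli $s_0,s_1,s_2,s_3$ in cyclic order. It has a Heegaard diagram $(X,\alpha,\beta)$ in which $X$ is a sphere with four holes, one for each $s_j$. One of the two curves separates $\{s_0,s_1\}$ from $\{s_2,s_3\}$, and the other separates $\{s_1,s_2\}$ from $\{s_3,s_0\}$. The curves meet in two points and cut $X$ into four bigons, each containing one hole.
\end{example}

The only Floer homology that we need to compute is the following. Throughout, $G$ denotes a torus with one boundary component, which is the fiber of $J$.

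\begin{lem}\label{lem:computation}
	Let $W$ be the disjoint union of a compact connected oriented surface $W_0$ and copies $G_1,\ldots,G_h$ of $G$. Let $V_1,\ldots,V_h$ be copies of $V$. Form a sutured manifold $(Y,\gamma)$ by gluing the sutured annuli of the $V_i$ to distinct components of $\partial W \x I$, matching $R_+$ with $R_+$ and $R_-$ with $R_-$. Suppose that \begin{enumerate}
		\item[(a)] the annulus $s_2$ of $V_i$ is glued to $\partial G_i \x I$;
		\item[(b)] the annuli $s_0,s_1,s_3$ of each $V_i$ are glued to components of $\partial W_0 \x I$;
		\item[(c)] some component of $\partial W_0 \x I$ is left unglued.
	\end{enumerate}Then $\dim_{\F_2}\SFH(Y,\gamma) = 2^h$.
\end{lem}
\begin{proof}
	The product $W \x I$ has the Heegaard surface $W$, with no curves. Gluing along sutured annuli glues Heegaard surfaces along the corresponding boundary circles. So $(Y,\gamma)$ has a diagram with surface \[
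		\Sigma = W \cup X_1 \cup \cdots \cup X_h
	\]and curves $\alpha_i,\beta_i \subset X_i$. This diagram has $2^h$ generators.

	Let $\Delta_i$ be the union of $G_i$ and the bigon of $X_i$ adjacent to it. By (b) and (c), the $\Delta_i$ are the only regions that miss $\partial\Sigma$. Each is a genus one surface with two corners, located at the two points of $\alpha_i \cap \beta_i$. It follows that there are no nonzero periodic domains, so the diagram is admissible. It also follows that a nonnegative domain between two generators has the form $\sum n_i\Delta_i$ with every $n_i \in \{0,1\}$.

	The Maslov index of a domain from $\mathbf{x}$ to $\mathbf{y}$ is the sum of its Euler measure and its point measures at $\mathbf{x}$ and $\mathbf{y}$ \cite[Corollary 4.10]{Lipshitz}. The region $\Delta_i$ has Euler measure $-3/2$, and each of its corners contributes $1/4$ to the point measures. Thus $\sum n_i \Delta_i$ has index $-\sum n_i$. No nonnegative domain has index one, so the differential is zero.
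\end{proof}

\section{Main results}

Fix a circular splitting $F',F$ of a knot $K'$ with $h \ge 1$ handles, and let $M = S^3(F)$. Then $M$ is obtained from $F' \x [-1,1]$ by attaching one-handles $A_1^+,\ldots,A_h^+$ to $F' \x \{1\}$ and one-handles $A_1^-,\ldots,A_h^-$ to $F' \x \{-1\}$. Its upper boundary is $R_+$ and its lower boundary is $R_-$. We write \[
	E(K') = M \cup (F \x [0,1])
\]where $R_+$ is glued to $F \x \{0\}$ and $R_-$ is glued to $F \x \{1\}$.

Choose disjoint discs $D_1,\ldots,D_h$ in the interior of $F'$, and three disjoint discs $d_i^1,d_i^2,d_i^3$ in the interior of each $D_i$. Since $F'$ is connected, we may place the feet of the handles wherever we like. Attach $A_i^+$ along $(d_i^1 \cup d_i^2) \x \{1\}$, and attach $A_i^-$ along $(d_i^2 \cup d_i^3) \x \{-1\}$. Set \[
	H_i = (D_i \x [-1,1]) \cup A_i^+ \cup A_i^-.
\]The \textit{zigzag} $z_i \subset H_i$ is the following oriented arc from $R_-$ to $R_+$. It runs up the core of $d_i^1 \x [-1,1]$, along the core of $A_i^+$, down the core of $d_i^2 \x [-1,1]$, along the core of $A_i^-$, and up the core of $d_i^3 \x [-1,1]$.

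Let $P = F' \setminus \bigcup_i \Int D_i$, and let $Z$ be the closure of $S^3 \setminus \bigcup_i H_i$. Then \[
	Z = (P \x [-1,1]) \cup (F \x [0,1]) \cup N(K').
\]The two interval coordinates, together with the angular coordinate on $N(K')$, define a map $\theta\colon Z \setminus K' \to S^1$. Each level set of $\theta$ meets the interior of $Z$ in a connected surface whose closure contains $K'$.

\begin{df*}
	An oriented knot $\eta$ in $S^3 \setminus K'$ is \textit{adapted} to the splitting if $\eta \cap H_i = z_i$ as oriented arcs for each $i$, and $\theta$ has positive derivative along $\eta \cap Z$.
\end{df*}

The first lemma computes the top term for an adapted unknot. The second shows that adapted unknots exist.

\begin{lem}\label{lem:adaptedRank}
	If $\eta$ is an adapted unknot, then $r(K'(\eta)) = 2^h$.
\end{lem}
\begin{proof}
	The knot $\eta$ meets $F \x \{1/2\}$ in $w$ points, all with the same sign. Delete the $w$ meridian discs of $N(\eta)$ from this surface. Their boundaries are coherently oriented longitudes of $J$, so they bound $w$ fibers of $E(J)$. Adding these fibers gives a Seifert surface $S$ for $K'(\eta)$.

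	Since $\eta$ is a braid in $F \x [0,1]$, its exterior there is a product. Therefore $S^3(S)$ is obtained from $M \setminus \Int N(\eta)$ by gluing a copy of $G \x I$ to the tube around each arc of $\eta \cap M$. These arcs are the zigzags and the strands of a braid in $P \x [-1,1]$.

	Consider the copy $G_i \x I$ that is glued to the tube around $z_i$. By removing collars of its two ends, we may assume that it is glued only along a thin annulus in the middle of the tube, at the center of $d_i^2 \x [-1,1]$. This does not change the sutured manifold. The part of the tube that precedes the thin annulus now belongs to $R_-$, and the part that follows it belongs to $R_+$.

	Let \[
		V_i = (d_i^2 \x [-1,1]) \setminus \Int N(\eta).
	\]This solid torus meets the rest of $S^3(S)$ in four longitudinal annuli: its outer side $s_0$, its top $s_1$, the thin annulus $s_2$, and its bottom $s_3$. After rounding corners, the boundary annuli lying between $s_0$ and $s_1$, between $s_1$ and $s_2$, between $s_2$ and $s_3$, and between $s_3$ and $s_0$ belong to $R_+$, $R_-$, $R_+$, and $R_-$, respectively. So $V_i$ is a copy of $V$, and $G_i \x I$ is attached to it along $s_2$.

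	It remains to identify what is left after removing the $V_i$ and the $G_i \x I$. The part lying over $F' \setminus \bigcup_{i,j} \Int d_i^j$ is a braid exterior with a copy of $G \x I$ attached along each strand. This is a connected product, and it contains the suture of $S^3(S)$. Next consider the solid torus \[
		\big((d_i^1 \x [-1,1]) \cup A_i^+\big) \setminus \Int N(\eta).
	\]Its boundary is a union of four longitudinal annuli. In cyclic order, these are $\partial d_i^1 \x [-1,1]$, the outer tube of $A_i^+$, the annulus $s_1$, and the union of the inner tube with the annulus at the bottom of $d_i^1 \x [-1,1]$. The second lies in $R_+$ and the fourth lies in $R_-$. This solid torus is therefore a product over an annulus, joining $s_1$ to the connected product above. In the same way, \[
		\big((d_i^3 \x [-1,1]) \cup A_i^-\big) \setminus \Int N(\eta)
	\]is a product over an annulus that joins $s_3$ to it.

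	Together these pieces form a connected product $W_0 \x I$ satisfying the hypotheses of Lemma~\ref{lem:computation}. Hence $\SFH(S^3(S))$ has dimension $2^h$, and Theorem~\ref{thm:topTerm} completes the proof.
\end{proof}

\begin{lem}\label{lem:adaptedExists}
	Every circular splitting with $h \ge 1$ handles has an adapted unknot.
\end{lem}
\begin{proof}
	We first arrange the condition on $\eta \cap H_i$. Extend each zigzag at both ends by a short vertical segment in $F \x [0,1]$. Any finite collection of disjoint oriented arcs in $S^3$ lies on an oriented unknot, so let $\eta$ be an unknot containing the extended zigzags. The handlebody $H_i$ is a thickening of the graph formed by $z_i$ and two horizontal segments in $D_i \x \{0\}$, which join the middle strand to the two outer strands. By general position, the rest of $\eta$ misses these graphs and $K'$. It therefore misses thin neighborhoods of the graphs. Expand these neighborhoods to the $H_i$ by an ambient isotopy that preserves the extended zigzags and $K'$. Now $\eta \cap H_i = z_i$, and $\theta$ increases along $\eta \cap Z$ near its endpoints.

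	Next we remove the descending parts of $\eta \cap Z$ by an isotopy supported in the interior of $Z$. The isotopy is allowed to cross $K'$, which does not affect the fact that $\eta$ is unknotted. After a perturbation, $\theta$ has finitely many critical points on $\eta \cap Z$. Divide the descending part into finitely many arcs on each of which $\theta$ is injective. It suffices to replace one such arc $\sigma$ by an ascending path while keeping the rest of $\eta$ fixed.

	Parametrize $\sigma$ by its height $t \in [a,b]$, so that $\eta$ runs from $\sigma(b)$ to $\sigma(a)$. A \textit{tether} at height $t$ is an embedded arc from $\sigma(t)$ to $K'$ that lies in the interior of $Z$, stays in the level set $\theta^{-1}(t)$ until it reaches $K'$, and meets $\eta$ only at $\sigma(t)$. Tethers exist at every height, because the level set is connected in the interior of $Z$ and meets $\eta$ in a finite set. A generic tether extends to a continuous family of tethers at nearby heights in $[a,b]$, all with the same endpoint on $K'$. By compactness, there is a subdivision \[
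		a = t_0 < t_1 < \cdots < t_m = b
	\]with such a family over each $[t_{j-1},t_j]$.

	At an interior height $t_j$ we have two tethers $\tau$ and $\tau'$, which may cross. They are joined by a finite sequence of tethers in which consecutive terms meet only at $\sigma(t_j)$. To see this, make them transverse, follow $\tau'$ to its first crossing with $\tau$, and continue along $\tau$. A pushoff of this path misses $\tau$ except at $\sigma(t_j)$ and crosses $\tau'$ fewer times than $\tau$ does, so the claim follows by induction. Each tether in the sequence extends to nearby heights. By inserting short intervals into the subdivision, we may therefore assume that the two tethers at each $t_j$ meet only at $\sigma(t_j)$. We may also assume that different families end at different points $x_1,\ldots,x_m$ of $K'$.

	The $j$th family sweeps out an embedded triangle with base $\sigma([t_{j-1},t_j])$ and apex $x_j$. Near $x_j$, we may take it to be a sector of a small meridian disc of $K'$. These triangles meet $\eta$ only along their bases, and they meet each other only at the points $\sigma(t_j)$. Push each base across its triangle and then across the rest of the meridian disc. The new path runs from $\sigma(t_j)$ along a tether to the boundary of the disc, travels around $K'$ in the increasing direction from angle $t_j$ to angle $t_{j-1}$, and returns along a tether to $\sigma(t_{j-1})$.

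	We have replaced $\sigma$ by an embedded path made of horizontal pieces and ascending arcs around $K'$. Tilt the horizontal pieces slightly upward, absorbing the change of height in the adjacent ascending arcs. The result is the required ascending path. The new knot still meets each level set in a finite set, so we may go on to the next descending arc. When none remain, smoothing corners gives an adapted unknot.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nearlyFibered}]
	Let $K'$ have tunnel number one. By Theorem~\ref{thm:handleNumber} and the observation following it, $K'$ has a circular splitting with one handle. Lemma~\ref{lem:adaptedExists} gives an adapted unknot $\eta$. The knot $K'(\eta)$ is nearly fibered by Lemma~\ref{lem:adaptedRank}, and it $1$-dominates $K'$ by Remark~\ref{rem:pinch}.

	For the second statement, let $K'$ be the twist knot with Alexander polynomial $nt - (2n-1) + nt^{-1}$. It is a two-bridge knot, so it has tunnel number one. It is alternating, so $r(K') = n$ by \cite{OSalt}.
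\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mainTheorem}]
	Since $2h \ge \mathrm{MN}(K')$, the knot $K'$ has a circular splitting with $h$ handles. Choose an adapted unknot $\eta$ by Lemma~\ref{lem:adaptedExists}, and let $K = K'(\eta)$. Then $r(K) = 2^h$ by Lemma~\ref{lem:adaptedRank}, and Remark~\ref{rem:pinch} provides the required map.
\end{proof}

\end{document}
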